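# The largest valid enlargement of e-d-BH, and the minimax delay for many streams

Claude

*Autonomous unpublished manuscript*

## Abstract

Dandapanthula and Ramdas proved that the e-d-BH procedure controls the false discovery rate divided by expected monitoring time. They also proved that it is first-order minimax for a fixed number of Gaussian streams. We strengthen both results.

Under the same hypothesis, a persistent version of e-d-BH declares a superset of the streams, never retracts a declaration, and satisfies a stronger error bound. It contains *every* valid time-homogeneous improvement of e-d-BH. In particular, closed e-BH, which improves e-BH for ordinary hypotheses, is invalid in this setting.

We then determine the minimax delay when the number of streams $K$ grows. When a positive fraction of the streams is unchanged, we find it up to an additive $O(\log\log(K/\alpha))$ and attain it without knowing the shift. When almost all streams change, the leading constant has phase transitions. The original procedure can be slower than the optimum by an arbitrarily large factor.

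## 1. Setting and previous results

We observe $K$ streams $(X_t^k)_{t\ge1}$, adapted to a common filtration $(\mathcal F_t)$. Stream $k$ changes at a deterministic unknown time $\xi_k\in\mathbb N\cup\{\infty\}$. Put $c_k=\xi_k-1$, and let $\mathcal N_t=\{k:\xi_k>t\}$ be the set of streams still null at time $t$. All stopping times $\tau$ satisfy $\tau\ge1$ and $E\tau<\infty$.

A procedure reports an $\mathcal F_t$-measurable set $R_t\subseteq[K]$ at each time. Its false discovery proportion is $\mathrm{FDP}_t=|R_t\cap\mathcal N_t|/(|R_t|\vee1)$. It has *error over patience* (EOP) at most $\alpha$ if
$$E\,\mathrm{FDP}_\tau\le\alpha E\tau$$
for all changepoints, all laws in the model and all $\tau$.

Nonnegative adapted processes $M^k$ with $M_0^k=0$ are *valid e-detectors* [1, 2] if
$$E\,M^k_{\tau\wedge c_k}\le E[\tau\wedge c_k]\qquad\text{for all }k,\tau. \tag{V}$$
For example, suppose $L_t\ge0$ and $E[L_t\mid\mathcal F_{t-1}]\le1$ before the change. Then the Shiryaev–Roberts (SR) process $\sum_{j\le t}\prod_{s=j}^tL_s$ satisfies (V). So does CUSUM, which takes the maximum instead of the sum [1].

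The e-d-BH procedure applies the e-BH rule of Wang and Ramdas [3] to $M_t=(M_t^k)_k$ at each time. The main theorem of Dandapanthula and Ramdas [1, Theorem 3.1] states that, under (V),
$$E\,\mathrm{FDP}_\tau\le\frac\alpha K\sum_kE[\tau\wedge c_k]. \tag{1}$$
They prove the analogous bound on the expected number of false declarations for e-d-Bonferroni, which declares $\{k:M_t^k\ge K/\alpha\}$.

**The Gaussian model.** Here all observations are independent, $N(0,1)$ before the change and $N(\mu,1)$ after it, with $\mu>0$ fixed. Under $P_{S,\nu}$, the streams in $S$ change at time $\nu$ and the others never change. For $1\le r\le m\le K$, put
$$D_r=\inf\{n\ge1:|R_{\nu+n-1}\cap S|\ge r\},\qquad \mathcal D(R)=\sup_{|S|=m,\ \nu\ge1}\operatorname{ess\,sup}E_{S,\nu}[D_r\mid\mathcal F_{\nu-1}].$$
Let $\mathcal D^*$ be the infimum of $\mathcal D(R)$ over all procedures with EOP at most $\alpha$ in this model. Write
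$$I=\mu^2/2,\qquad L=\log(1/\alpha),\qquad\Lambda=\log(K/\alpha).$$
Theorem 4.2 of [1] states that $\mathcal D^*\sim L/I$ as $\alpha\to0$ with $K$ fixed. This is attained by e-d-BH with likelihood-ratio SR or CUSUM inputs. That paper leaves open the cases of growing $K$, an unknown post-change law, and permanent declarations.

**Other work.** To my knowledge, these are the best results for this problem. The closest related results are the following.

- For a fixed set of nulls, closed e-BH uniformly improves e-BH (Xu et al. [4]), and its weighted versions form a complete class (Sun and Wang [5]). De Heide [6] extends closure to evolving evidence and a growing family of hypotheses. In change detection the null set *shrinks*, which these results do not cover.
- Applying e-BH to running maxima is invalid (Tavyrikov, Goeman and de Heide [7]). Ceasing to sample rejected hypotheses gives valid nested rejection sets ([8], [9, Proposition 3.1]). Fischer, Xu and Ramdas [10] bound the running maximum of the FDP for online e-BH.
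- Liu and Song [11] obtain second-order sample-size expansions for sequential multiple testing with fixed $K$ and no changepoints. Rabinovich et al. [12] give optimal fixed-sample tradeoffs between false discoveries and non-discoveries. Chan [13] treats growing $K$ for a global alarm, without identifying the changed streams.

## 2. New results

### 2.1 Error control

For $A\subseteq[K]$ and $y\in[0,\infty)^K$, call a set $R\supseteq A$ *consistent* if $y_k\ge K/|R|$ for every $k\in R\setminus A$. Unions of consistent sets are consistent, so there is a largest one, $B(A,y)$.

In this notation, e-d-BH reports $B(\varnothing,\alpha M_t)$. Define **persistent e-d-BH** by
$$\Pi_0=\varnothing,\qquad\Pi_t=B(\Pi_{t-1},\alpha M_t).$$
Equivalently, run e-BH after setting the values of previously declared streams to $\infty$.

Let $T_k=\inf\{t:k\in\Pi_t\}$ and $F_t=\{k\in\Pi_t:T_k<\xi_k\}$. The set $F_t$ contains $\Pi_t\cap\mathcal N_t$. It keeps counting a premature declaration as false even after the stream changes.

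**Theorem 1.** The set $\Pi_t$ contains every declaration made by e-d-BH up to time $t$. Under (V),
$$E\Big[\max_{t\le\tau}\frac{|F_t|}{|\Pi_t|\vee1}\Big]\le\frac\alpha K\sum_kE[\tau\wedge T_k\wedge c_k].$$

Compared with (1), there are more declarations, the error criterion is stricter, and the bound is smaller. The proof is short and adapts ideas from [8, 9, 10]. The more substantial result is the converse.

A *rule* is a measurable map $\rho$ from finite sequences in $[0,\infty)^K$ to subsets of $[K]$. At level $\alpha$ it reports $\rho(\alpha M_1,\dots,\alpha M_t)$. It is *time-homogeneous* if $\rho(0,y_1,\dots,y_t)=\rho(y_1,\dots,y_t)$. The persistent rule $\Pi(y_1,\dots,y_t)$ is time-homogeneous, as is every rule that uses only $y_t$. No symmetry, monotonicity or nestedness is assumed.

**Theorem 2.** Let $\rho$ be time-homogeneous, with $\rho(y_1,\dots,y_t)\supseteq B(\varnothing,y_t)$ for all sequences. Suppose that $\rho(y_1,\dots,y_t)\not\subseteq\Pi(y_1,\dots,y_t)$ for even one sequence. Then, for every sufficiently small $\alpha$, there are changepoints and detectors satisfying (V) for which $\rho$ has EOP greater than $\alpha$.

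Thus $\Pi$ is the unique largest valid improvement of e-d-BH among time-homogeneous rules.

Taking $t=1$ shows that *no* strict improvement of e-BH can be substituted for it in (1). For instance, closed e-BH permits $R$ whenever $|R\cap A|/|R|\le|A|^{-1}\sum_{k\in A}y_k$ for all nonempty $A$. For $K\ge2$ it permits $\{1\}$ at $y=(K-\frac12,\frac12,\dots,\frac12)$, where e-BH declares nothing. Hence reporting a largest permitted set containing the e-BH set violates EOP control.

### 2.2 The minimax delay

Let $W^k_{t,n}=X^k_{t-n+1}+\dots+X^k_t$. We use the classical normal mixture [14] of SR processes:
$$M_t^k=\sum_{n=1}^t\frac1{\sqrt{n+1}}\exp\Big\{\frac{(W_{t,n}^k)^2}{2(n+1)}\Big\}. \tag{2}$$
This is the SR process with factors $e^{\lambda X-\lambda^2/2}$, integrated over $\lambda\sim N(0,1)$. By Tonelli's theorem, it satisfies (V) whenever each pre-change $X_t^k$ is $N(0,1)$ given $\mathcal F_{t-1}$, with any dependence between streams. Let $\Pi^{\rm mix}$ be persistent e-d-BH with these inputs. It does not use $\mu$, $m$ or $r$.

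Let $Z$ be the $r$th largest of $m$ independent standard normals, and let $\zeta=EZ$.

**Theorem 3.** Fix $\mu>0$ and $\varepsilon\in(0,1)$. There are constants $C,\alpha_0>0$ such that the following holds. Suppose $\alpha\le\alpha_0$, $1\le r\le m\le K$, and
$$K-m+1\ge\varepsilon K,\qquad m\le(K/\alpha)^{1-\varepsilon},\qquad\alpha\Lambda^3\le1. \tag{3}$$
Then
$$t_0-C\log\Lambda\le\mathcal D^*\le\mathcal D(\Pi^{\rm mix})\le t_0+C\log\Lambda,\qquad t_0=\frac1{\mu^2}\Big(\sqrt{2\log\tfrac K{\alpha r}}-\zeta\Big)^2.$$

Conditions (3) cover:

- every fixed $K$, with all $m$ and $r$;
- $K$ polynomial in $1/\alpha$, with $m/K$ bounded away from one;
- $K$ as large as $\alpha\exp(\alpha^{-1/3})$, with $m\le K^{1-\varepsilon}$.

Already for fixed $K$, the theorem sharpens $\mathcal D^*\sim L/I$ to
$$\mathcal D^*=\frac{L-\zeta\sqrt{2L}}I+O(\log L).$$

The next theorem removes the restriction on $m/K$. Consider a sequence with $\alpha\to0$ along which the finite limits
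$$\kappa=\lim\frac{\log K}L,\quad\kappa_0=\lim\frac{\log(K-m+1)}L,\quad\kappa_r=\lim\frac{\log r}L,\quad z=\lim\frac\zeta{\sqrt{2L}}$$
exist. Every sequence with $K$ polynomial in $1/\alpha$ has such a subsequence. Define
$$h(x)=\begin{cases}\kappa/2-x,&x\le\kappa/4,\\(\sqrt\kappa-\sqrt x)_+^2,&x\ge\kappa/4,\end{cases}\qquad\Psi(x)=(\sqrt x+z)_+^2-1+\kappa_r-\max\{\kappa_0,h(x)\}.$$
The function $\Psi$ is continuous and nondecreasing. Put $x_-=\inf\{x>0:\Psi(x)\ge0\}$ and $x_+=\inf\{x>0:\Psi(x)>0\}$.

**Theorem 4.** The procedure $\Pi^{\rm ad}$ of Section 6.2, which uses only $\alpha$, $K$ and $\mu$, has EOP at most $\alpha$ in the Gaussian model. Moreover,
$$x_-\le\liminf\frac{\mathcal D^*}{L/I}\le\limsup\frac{\mathcal D(\Pi^{\rm ad})}{L/I}\le x_+.$$
We have $x_-=x_+$ except possibly when both $\kappa_r=1+\kappa_0$ and $z<0$.

The function $h$ is the Ingster–Donoho–Jin detection boundary [15, 16], with nulls and signals exchanged. After $xL/I$ observations, about $e^{h(x)L}$ unchanged streams can still hide among the changed ones.

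**Example A.** Take $m=\lceil K/2\rceil$ and $r=1$. Then $\kappa_0=\kappa$, $\kappa_r=0$ and $z=\sqrt\kappa$. The optimal constant is $(\sqrt{1+\kappa}-\sqrt\kappa)^2\le1/(4\kappa)$.

**Example B.** Take $m=K$ and $r=\lceil K/2\rceil$. Then $\kappa_0=z=0$ and $\kappa_r=\kappa$. The optimal constant is:

| $\kappa$ | $[0,\frac12]$ | $[\frac12,1]$ | $[1,2]$ | $[2,\infty)$ |
|---|---|---|---|---|
| $\lim I\mathcal D^*/L$ | $1-\kappa$ | $1/(4\kappa)$ | $(2-\kappa)/4$ | $0$ |

**Proposition 5.**

(a) For all $K,m,r$, e-d-BH and e-d-Bonferroni with likelihood-ratio SR or CUSUM inputs satisfy $\liminf I\mathcal D/L\ge1/2$.

(b) In Example B, e-d-BH with any valid e-detectors satisfies $\liminf I\mathcal D/L\ge1$.

So in Example A the procedures analysed in [1] lose a factor of at least $2\kappa$, and the detector (2) removes this loss. In Example B with $\kappa>0$, no choice of detector makes e-d-BH optimal.

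## 3. Proofs of Theorems 1 and 2

We use three facts about $B=B(A,y)$.

- **(B1)** If $y_k\ge K/|R|$ for all $k\in R$, then $R\subseteq B$. Indeed, $R\cup A$ is consistent.
- **(B2)** If $R\not\subseteq B$, then some $k\in R\setminus B$ has $y_k<K/|R|$. Otherwise $R\cup B$ would be consistent.
- **(B3)** If $k\notin B$, then $y_k<K/(|B|+1)$. This is (B2) for $R=B\cup\{k\}$.

### Proof of Theorem 1

The containment follows from (B1) and $\Pi_{t-1}\subseteq\Pi_t$. If $k\in\Pi_t$, then $1/|\Pi_t|\le1/|\Pi_{T_k}|\le\alpha M^k_{T_k}/K$. Therefore
$$\max_{t\le\tau}\frac{|F_t|}{|\Pi_t|\vee1}\le\sum_{k:\,T_k\le\tau\wedge c_k}\frac1{|\Pi_{T_k}|}\le\frac\alpha K\sum_kM^k_{\tau\wedge T_k\wedge c_k}. \tag{4}$$
Now apply (V) to stream $k$ at the stopping time $\tau\wedge T_k$. ∎

### Proof of Theorem 2

The idea is to let $K-1$ streams spend their whole error budgets just before they change. The remaining null stream then exploits the extra declaration to overspend its own budget.

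Let $n$ be the least length of a sequence on which $\rho\not\subseteq\Pi$. Fix the first $n-1$ terms $y_1,\dots,y_{n-1}$ of such a sequence, and let $\Pi_s$ be the corresponding persistent sets. Set $y_0=0$, so that $\Pi_0=\varnothing=B(\varnothing,y_0)$. Write $y_{s,k}$ for coordinate $k$ of $y_s$.

For $k\notin\Pi_{n-1}$ and $1\le s\le n$, define
$$u_s=\frac K{|\Pi_{s-1}|+1},\qquad e_s^k=u_s\mathbf 1_{\Pi_{s-1}\cup\{k\}}\in[0,\infty)^K.$$
Both $B(\varnothing,e_s^k)$ and $B(\Pi_{s-1},e_s^k)$ equal $\Pi_{s-1}\cup\{k\}$. Hence
$$\rho(y_1,\dots,y_{s-1},e_s^k)\supseteq\Pi_{s-1}\cup\{k\}, \tag{5}$$
with equality for $s<n$ by the minimality of $n$.

**Step 1: choosing a stream.** We claim that there are $k\notin\Pi_{n-1}$ and $y_n$ such that $k\in R:=\rho(y_1,\dots,y_n)$, $y_{n,k}<K/|R|$, and one of the following holds:

(i) equality holds in (5) for $s=n$;

(ii) $y_{n-1,k}<K/|R|$.

Let $J$ be the set of $k\notin\Pi_{n-1}$ for which some choice of $y_n$ gives $k\in R$ and $y_{n,k}<K/|R|$. It is nonempty by (B2). Choose $k\in J$ maximizing $y_{n-1,k}$. If (i) holds, we are done.

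Otherwise, $R'=\rho(y_1,\dots,y_{n-1},e_n^k)$ has elements $j$ outside $\Pi_{n-1}\cup\{k\}$. Each such $j$ has coordinate zero in $e_n^k$. So it lies in $J$ and satisfies $y_{n-1,j}\le y_{n-1,k}$. The minimum of $y_{n-1,\cdot}$ over $R'\setminus\Pi_{n-1}$ is therefore attained at such a $j$. By (B2) at time $n-1$, this minimum is less than $K/|R'|$. Thus $j$, with $y_n=e_n^k$, satisfies (ii). This proves the claim.

Fix $k$, $y_n$ and $R$ as in the claim. Put $d=n$ if (i) holds and $d=n-1$ otherwise. Then (5) is an equality for all $s\le d$, and
$$v:=\max_{d\le s\le n}y_{s,k}<K/|R|.$$

**Step 2: a random sequence.** By (B3), $y_{s-1,k}<u_s$. Choose $q\in(0,1)$ so small that $(1-q)u_s\ge y_{s-1,k}$ for $1\le s\le d$.

Generate a sequence as follows, using independent coins.

- At step $s\le d$, with probability $1-q$ output $e_s^k$ and halt. Call this an *exit*. Otherwise output $y_s$.
- At step $s>d$, output $y_s$.
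- Halt after step $n$ at the latest. All outputs after halting are zero.

Let $V=u_s$ after an exit at step $s$, and $V=v$ if there is no exit. Then $0\le V\le K$.

The conditional expectation of $V$ given the first $s$ steps is at least coordinate $k$ of the $s$th output. Indeed, at an exit both equal $u_s$. With no exit so far and $s<d$, the conditional expectation is at least $(1-q)u_{s+1}\ge y_{s,k}$. With no exit and $d\le s\le n$, it equals $v\ge y_{s,k}$.

At the halting step, $\rho$ declares a set containing $k$. Let $N$ be its size. At an exit, $1/N=V/K$ by equality in (5). With no exit, $N=|R|$. Thus
$$E[1/N]=EV/K+\delta,\qquad\delta=q^d\big(1/|R|-v/K\big)>0. \tag{6}$$

**Step 3: the counterexample.** Take an integer $\nu>nK/\delta$ and any $\alpha\le1/(2\nu)$. Put $p=\alpha\nu/K$. Let $\xi_k=\infty$, and let $\xi_j=\nu+1$ for $j\ne k$.

Nothing is revealed before time $\nu$. At time $\nu$, reveal which, if any, of the disjoint events $A_1,\dots,A_K,G$ occurs, where
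$$P(A_j)=p\ \ (j\ne k),\qquad P(A_k)=p(1-EV/K),\qquad P(G)=p.$$
These probabilities sum to at most $2\alpha\nu\le1$.

On $A_j$, set $\alpha M_\nu^j=K$. On $G$, let $\alpha M_{\nu+1},\alpha M_{\nu+2},\dots$ be the sequence of Step 2, revealing each coin when it is used. All other detector values are zero. The observations record what has been revealed.

We check (V). A stopping time is either a constant less than $\nu$, in which case all stopped values vanish, or is almost surely at least $\nu$. In the second case, for $j\ne k$,
$$EM^j_{\tau\wedge c_j}=EM^j_\nu=pK/\alpha=\nu=E[\tau\wedge c_j].$$
By Step 2, $\alpha M^k_t$ is dominated by the bounded martingale $E[K\mathbf 1_{A_k}+V\mathbf 1_G\mid\mathcal F_t]$, whose mean is $pK=\alpha\nu$. Hence $EM^k_\tau\le\nu\le E\tau$. So (V) holds.

Now stop at the halting step on $G$, and at time $\nu$ otherwise. On each $A_j$, the report is nonempty and all streams are still null, so the FDP is one. On $G$, time-homogeneity shows that the FDP is $1/N$. By (6),
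$$E\,\mathrm{FDP}_\tau\ge(K-1)p+p(1-EV/K)+p(EV/K+\delta)=\alpha\nu(1+\delta/K).$$
This exceeds $\alpha(\nu+n)\ge\alpha E\tau$. ∎

**The Bonferroni case.** Declare stream $k$ permanently from the first time $T_k$ at which $M_t^k\ge K/\alpha$. The argument of (4) bounds the expected number of premature declarations by the right side of Theorem 1.

This rule contains every time-homogeneous enlargement of e-d-Bonferroni that controls family-wise error over patience under (V) at all levels. To see this, suppose an enlargement declares $k$ on a sequence with $V:=\max_sy_{s,k}<K$. Run Step 3 with that deterministic sequence, with $1/N$ replaced by $1$ and $\delta=1-V/K$. In particular, the Holm step-down enlargement is invalid.

## 4. Gaussian preliminaries

The order statistic $Z$ is a 1-Lipschitz function of a standard Gaussian vector. Gaussian concentration and the Poincaré inequality give
$$P(|Z-\zeta|>u)\le2e^{-u^2/2},\qquad\operatorname{Var}Z\le1. \tag{7}$$
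For $\lambda>0$, we have $re^{\lambda\zeta}\le rEe^{\lambda Z}\le me^{\lambda^2/2}$. Optimizing over $\lambda$ and using symmetry gives
$$-\sqrt{2\log\tfrac m{m-r+1}}\le\zeta\le\sqrt{2\log\tfrac mr}. \tag{8}$$

### 4.1 Upper bounds by blocks

Consider a block of $n$ post-change times ending at $t$. Keep only the $n$th term of (2). Then at least $r$ changed streams satisfy
$$\log M_t^k\ge\frac n{2(n+1)}(\mu\sqrt n+Z)_+^2-\frac12\log(n+1), \tag{9}$$
where this copy of $Z$ depends only on the block.

Suppose an event of probability at least $p$, depending only on the block, forces $r$ true declarations at its end. Disjoint blocks are independent, so, as in [1],
$$P_{S,\nu}(D_r>jn\mid\mathcal F_{\nu-1})\le(1-p)^j,\qquad\mathcal D\le n/p. \tag{10}$$

### 4.2 A lower bound for every procedure

Fix any procedure with EOP at most $\alpha$. We will use only that $E\,\mathrm{FDP}_s\le\alpha s$ at deterministic times $s$. Under the law $\bar P$, let $S$ be a uniformly random $m$-subset of $[K]$, and let the data follow $P_{S,1}$. Then $\mathcal D\ge\bar ED_r$.

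Fix $t\ge1$ and put $\theta=\mu\sqrt t$. Let $\ell_k=\exp(\mu W^k_{t,t}-\theta^2/2)$ be the likelihood ratio of stream $k$ on $\mathcal F_t$. For $k\in S$ we have $\ell_k=\exp(\theta^2/2+\theta G_k)$, where the $G_k$ are independent standard normals given $S$. Order them as $G_{(1)}\ge\dots\ge G_{(m)}$, and take $Z=G_{(r)}$. Define
$$Q=\sum_{s=1}^t\frac1{|R_s|\vee1}\sum_{k\in R_s\cap S}\frac1{\ell_k}.$$

**Lemma 6.** $\bar EQ\le\alpha t^2m/(K-m+1)$.

*Proof.* On $\mathcal F_t$, the density of $P_{S\setminus\{k\},1}$ with respect to $P_{S,1}$ is $1/\ell_k$. Reindexing the pairs $(S,k)$ by $S'=S\setminus\{k\}$ and $k\notin S'$ gives
$$\bar EQ=\binom Km^{-1}\sum_{s\le t}\ \sum_{|S'|=m-1}E_{S',1}\mathrm{FDP}_s\le\alpha t^2\binom K{m-1}\Big/\binom Km.$$
The last ratio equals $m/(K-m+1)$. ∎

**Lemma 7.** Fix $C_1$. For $\Lambda$ sufficiently large in terms of $C_1$ and $\mu$, all $t\le C_1\Lambda$ and all $w>0$,
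$$\bar P(D_r\le t,\ Q\le w)\le P\Big(\tfrac12(\theta+Z)_+^2\ge\log\frac m{rw}-3\log\Lambda\Big)+2\alpha t^2+\frac1\Lambda.$$

*Proof.* We first show that, with probability at least $1-1/\Lambda$,
$$\sum_{i\le r}e^{-\theta(G_{(i)}-u)}\ge\Lambda^{-2}me^{-u^2/2}\qquad\text{for all }u\ge Z. \tag{11}$$

Put $\eta=\Lambda^{-1/2}$. Consider the $O(\Lambda)$ cells $(j\eta,(j+1)\eta]$, $j\in\mathbb Z$, that lie in $[-\sqrt{2\Lambda},\sqrt{2\Lambda}+2\eta]$. By Chernoff's bound, except with probability $O(\Lambda)e^{-\Lambda/8}\le1/\Lambda$, every such cell that is expected to contain at least $\Lambda$ of the $G_k$ contains at least half its expected number. Work on this event, and fix $u\ge Z$.

If $me^{-u^2/2}\le\Lambda^2$, then (11) holds because the term $i=r$ is at least one.

Otherwise $|u|\le\sqrt{2\Lambda}$, since $m\le e^\Lambda$. The interval $(u,u+2\eta]$ contains a cell. Since $\eta|u|=O(1)$, its expected count is at least $c\eta me^{-u^2/2}\ge\Lambda$, for an absolute constant $c>0$. The points in this cell exceed $Z$, so they are among the top $r$. Each contributes at least $e^{-2\theta\eta}$, which is bounded below because $\theta\eta\le\mu\sqrt{C_1}$. The sum is therefore at least a constant times $\Lambda^{-1/2}me^{-u^2/2}$. This proves (11).

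By Markov's inequality, $\mathrm{FDP}_s\le1/2$ for all $s\le t$, except with probability $2\alpha t^2$. Suppose this holds, (11) holds, and $D_r=s\le t$. Then $|R_s|\le2|R_s\cap S|$ and $|R_s\cap S|\ge r$. The average of $1/\ell_k$ over $R_s\cap S$ is at least the average of its $r$ smallest values over $S$. Apply (11) with $u=\max\{Z,-\theta\}$ to get
$$Q\ge\frac1{2r}\sum_{i\le r}e^{-\theta^2/2-\theta G_{(i)}}\ge\frac m{2r\Lambda^2}e^{-(\theta+u)^2/2}\ge\frac m{r\Lambda^3}e^{-(\theta+Z)_+^2/2}.$$
Together with $Q\le w$, this gives the stated event. ∎

## 5. Proof of Theorem 3

Constants in this section depend only on $\mu$ and $\varepsilon$. We may take $\Lambda$ large, since $\Lambda\ge\log(1/\alpha_0)$.

Put $b=\log(K/(\alpha r))$. By (3), $\varepsilon\Lambda+\log(m/r)\le b\le\Lambda$. With (8), this gives
$$\varepsilon\sqrt{\Lambda/2}\le\sqrt{2b}-\zeta\le2\sqrt{2\Lambda}.$$
So $t_0$ is of order $\Lambda$. Let $t_1=\lfloor2t_0\rfloor$ and $Y_\beta=(\sqrt{2\beta}-Z)_+^2/\mu^2$.

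Suppose $\beta=b+O(\log\Lambda)$. Then $\sqrt{2\beta}=\sqrt{2b}+O(\Lambda^{-1/2}\log\Lambda)$. By Jensen's inequality and (7), $\mu^2EY_\beta$ lies between $(\sqrt{2\beta}-\zeta)^2$ and $(\sqrt{2\beta}-\zeta)^2+1$. Using also the tail bound in (7), we obtain
$$EY_\beta=t_0+O(\log\Lambda),\qquad P\big(Y_\beta\notin(t_0/2,t_1]\big)\le e^{-c\Lambda},\qquad E(Y_\beta-t_1)_+=O(1). \tag{12}$$

**Lower bound.** For $1\le t\le t_1$, take $w=\Lambda\alpha t^2m/(K-m+1)$. Lemma 6 gives $\bar P(Q>w)\le1/\Lambda$. By (3), $\log(m/(rw))\ge b-4\log\Lambda$ and $\alpha t^2=O(1/\Lambda)$. With $\beta=b-7\log\Lambda$, Lemma 7 yields
$$\bar P(D_r>t)\ge P(Y_\beta>t)-O(1/\Lambda).$$
This also holds for $t=0$. Summing over $0\le t\le t_1$ and using (12),
$$\bar ED_r\ge E[Y_\beta\wedge t_1]-O(1)\ge t_0-O(\log\Lambda).$$

**Upper bound.** By Theorem 1, $\Pi^{\rm mix}$ has EOP at most $\alpha$. Choose $\beta=b+C'\log\Lambda$, with $C'$ so large that
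$$\frac{n\beta}{n+1}-\frac12\log(n+1)\ge b\qquad\text{for }t_0/2\le n\le t_1.$$
This is possible because $b/n=O(1)$ in this range.

For such $n$, (9) and (B1) show that the block event $\{Y_\beta\le n\}$ forces $r$ true declarations. Write $\bar F(n)=P_{S,\nu}(D_r>n\mid\mathcal F_{\nu-1})$. By (10) and (12):

- for $t_0/2\le n\le t_1$, we have $\bar F(n)\le P(Y_\beta>n)$;
- for $n<t_0/2$, we have $\bar F(n)\le1\le P(Y_\beta>n)+e^{-c\Lambda}$;
- for $j\ge1$, we have $\bar F(jt_1)\le e^{-cj\Lambda}$.

Hence $\sum_{n\ge0}\bar F(n)\le EY_\beta+O(1)=t_0+O(\log\Lambda)$, uniformly in $S$, $\nu$ and the past. ∎

## 6. Proof of Theorem 4

By (7), $Z/\sqrt{2L}\to z$ in probability.

If $x_-<x_+$, then $\Psi$ vanishes on an interval. Both $(\sqrt x+z)_+^2$ and $-\max\{\kappa_0,h(x)\}$ are nondecreasing, so both are constant there. The first must then be zero, which forces $z<0$. The second must be $-\kappa_0$, because $h$ is strictly decreasing wherever it is positive. Thus $\kappa_r=1+\kappa_0$. This proves the last assertion.

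### 6.1 Lower bound

Fix $x>0$ with $\Psi(x)<0$, and let $t=\lfloor xL/I\rfloor$. Then $\theta^2=2xL+O(1)$. It suffices to find $w$ such that, uniformly over valid procedures,
$$\bar P(Q>w)\to0,\qquad\lim\frac1L\log\frac m{rw}>(\sqrt x+z)_+^2. \tag{13}$$
Lemma 7 then gives $\bar P(D_r\le t)\to0$, and so $\liminf I\mathcal D^*/L\ge x$.

If $\kappa_0\ge h(x)$, Lemma 6 gives (13) with $w=L\alpha t^2m/(K-m+1)$.

Suppose instead that $\kappa_0<h(x)$. Then $x<\kappa$ and $m/K\to1$. Choose $\gamma\in(\kappa_0,h(x))$ with $1-\kappa_r+\gamma>(\sqrt x+z)_+^2$. Since $(\sqrt\kappa-\sqrt x)^2-(\kappa/2-x)=(\sqrt\kappa-2\sqrt x)^2/2$, we have
$$\gamma<h(x)\le(\sqrt\kappa-\sqrt x)^2. \tag{14}$$
Put $\pi=e^{\gamma L}/K$, which tends to zero. Under $P_\pi$, let each stream independently remain null forever with probability $\pi$, and change at time 1 otherwise.

**Claim.** The laws of the data up to time $t$ under $P_\pi$ and $\bar P$ are at total variation distance $o(1)$.

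*Proof.* We use the truncated second moment method, as in [15]. Under either law, the null set $J$ satisfies $P(A\subseteq J)\le\pi^{|A|}$ for every $A$. For $\bar P$, this holds because eventually $K-m\le\pi K$. We show that any such mixture is close to $P_{[K],1}$.

The density of the mixture with respect to $P_{[K],1}$ is $f=E_J\prod_{k\in J}\ell_k^{-1}$. Here $\ell_k^{-1}=e^{\theta g_k-\theta^2/2}$, and the $g_k$ are independent standard normals under $P_{[K],1}$. Put $y=\sqrt{2\log K}$ and
$$f_k=\ell_k^{-1}\mathbf 1\{g_k\le y\},\qquad\tilde f=E_J\prod_{k\in J}f_k\le f.$$
Let $\Phi$ be the standard normal distribution function. Since $Ef_k=\Phi(y-\theta)$, (14) gives
$$1-E\tilde f\le K\pi\,\Phi(\theta-y)\le\exp\big\{L\big(\gamma-(\sqrt\kappa-\sqrt x)^2+o(1)\big)\big\}\to0.$$

Let $\sigma=Ef_k^2=e^{\theta^2}\Phi(y-2\theta)$, and let $J'$ be an independent copy of $J$. Then
$$E\tilde f^2\le E(1+\sigma)^{|J\cap J'|}=\sum_A\sigma^{|A|}P(A\subseteq J)^2\le\exp(K\pi^2\sigma).$$
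Moreover,
$$\frac1L\log(K\pi^2\sigma)\le2\gamma-\kappa+2x-(2\sqrt x-\sqrt\kappa)_+^2+o(1)=2(\gamma-h(x))+o(1).$$
So $K\pi^2\sigma\to0$, and $\tilde f\to1$ in mean square. Since $f\ge\tilde f$ and $Ef=1$, we conclude that $E|f-1|\to0$. ∎

Under $P_\pi$, the posterior probability given $\mathcal F_t$ that stream $k$ is null is $q_k=\pi/(\pi+(1-\pi)\ell_k)$. The statistic
$$Q'=\sum_{s\le t}\frac1{|R_s|\vee1}\sum_{k\in R_s}q_k$$
is $\mathcal F_t$-measurable and satisfies $E_\pi Q'=\sum_{s\le t}E_\pi\mathrm{FDP}_s\le\alpha t^2$. By Markov's inequality and the claim, $\bar P(Q'>L\alpha t^2)\to0$.

With $\bar P$-probability tending to one, $\min_{k\in S}G_k\ge-\sqrt{2\log K}$. On that event, (14) shows that every $k\in S$ satisfies
$$\log\ell_k\ge L\big((\sqrt\kappa-\sqrt x)^2-\kappa-o(1)\big)>\log\pi.$$
Then $q_k\ge\pi/(2\ell_k)$ for $k\in S$, so $Q\le2Q'/\pi$. Take $w=2L\alpha t^2/\pi$. We have $\bar P(Q>w)\to0$ and $L^{-1}\log(m/(rw))\to1-\kappa_r+\gamma$, which proves (13).

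### 6.2 The adaptive procedure

In the spirit of adaptive false discovery rate methods [17], we replace $K$ by an upper confidence bound for the number of null streams. This uses independence and the known post-change law, so it does not conflict with Theorem 2.

For $1\le n\le t$ and integers $0\le i\le K$, define
$$N=\#\{k:W^k_{t,n}\le-i\sqrt n\},\qquad p=\Phi(-i-\mu\sqrt n),\qquad\Delta=\Phi(-i)-p,$$
$$a=\log\frac{2n(n+1)(i+1)(i+2)}\alpha,\qquad U_{t,n,i}=\frac{N+\sqrt{2aN}+2a-Kp}\Delta.$$
Let $U_t=1\vee\min_{n,i}U_{t,n,i}$ and $H_K=\sum_{j\le K}1/j$. With $M_t$ from (2), set
$$\Pi_0^{\rm ad}=\varnothing,\qquad\Pi_t^{\rm ad}=B\Big(\Pi^{\rm ad}_{t-1},\ \frac{\alpha K}{2H_KU_t}M_t\Big).$$

**Validity.** Fix arbitrary changepoints. The mean of $W^k_{t,n}$ lies in $[0,n\mu]$, and it is zero for $k\in\mathcal N_t$. Hence $EN\ge Kp+|\mathcal N_t|\Delta$.

By Chernoff's bound, $N\ge EN-\sqrt{2aEN}$ except with probability $e^{-a}$. Solving this inequality gives $EN\le N+\sqrt{2aN}+2a$. Therefore $P(U_{t,n,i}<|\mathcal N_t|)\le e^{-a}$.

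This failure event depends only on the block starting at $j=t-n+1$. It is thus independent of $\{\tau\ge j\}\in\mathcal F_{j-1}$. A union bound gives
$$P\big(\exists t\le\tau:U_t<|\mathcal N_t|\big)\le\sum_{j\ge1}P(\tau\ge j)\sum_{n,i}e^{-a}\le\frac\alpha2E\tau.$$

Let $T_k$ now denote the declaration times of $\Pi^{\rm ad}$, and put $d_k=\#\{j:\xi_j\ge\xi_k\}$. Sorting the changepoints shows that $\sum_k1/d_k\le H_K$. Outside the failure event, $T_k\le\tau\wedge c_k$ implies $U_{T_k}\ge|\mathcal N_{T_k}|\ge d_k$. As in (4), it follows that
$$\mathrm{FDP}_\tau\le\frac\alpha{2H_K}\sum_k\frac{M^k_{\tau\wedge T_k\wedge c_k}}{d_k}.$$
By (V), the right side has mean at most $\alpha E\tau/2$. Adding the failure probability shows that the EOP is at most $\alpha$.

**Delay.** Fix $x>x_+$, so that $\Psi(x)>0$. Consider a post-change block of length $n=\lceil xL/I\rceil$ ending at time $t$. Put
$$v=\min\{2\sqrt x,\ \max(\sqrt x,\sqrt\kappa)\},\qquad i=\lfloor\sqrt{2L}\,(v-\sqrt x)\rfloor.$$
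Eventually $i\le K$: if $\kappa=0$ then $i=0$, and otherwise $K$ is exponential in $L$. Gaussian tail estimates give
$$\Phi(-i)=e^{-L((v-\sqrt x)^2+o(1))},\qquad p=e^{-L(v^2+o(1))}.$$
In particular, $\Delta\ge\Phi(-i)/2$ eventually. Also $a=O(L)$ and $EN=Kp+(K-m)\Delta$.

By Chebyshev's inequality, $N\le EN+\sqrt{L\,EN}$ with probability at least $1-1/L$. On this event,
$$\Delta\,U_{t,n,i}\le(K-m)\Delta+O\big(\sqrt{L\,EN}+L\big)=O\big((K-m)\Delta+L+\sqrt{LKp}\big).$$
Our choice of $v$ gives $(\kappa-v^2)_+/2+(v-\sqrt x)^2=h(x)$. Hence $\log U_t\le L(\max\{\kappa_0,h(x)\}+o(1))$, and
$$\log\frac{2H_KU_t}{\alpha r}\le L\big(1-\kappa_r+\max\{\kappa_0,h(x)\}+o(1)\big).$$

By (9), on a block event of probability tending to one, $r$ changed streams have $\log M_t^k\ge L((\sqrt x+z)_+^2-o(1))$. Since $\Psi(x)>0$, (B1) shows that these streams are declared whenever both block events occur. Now (10) gives $\mathcal D(\Pi^{\rm ad})\le(1+o(1))xL/I$. Letting $x\downarrow x_+$ completes the proof. ∎

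## 7. Proof of Proposition 5

Work under $P_{S,1}$, with $t=\lfloor xL/I\rfloor$.

(a) Any declaration at time $s$ requires $\sum_kM_s^k\ge K/\alpha$. Each factor $e^{\mu X-\mu^2/2}$ has mean at most $e^{\mu^2}$, so $EM_s^k\le se^{\mu^2s}$. Markov's inequality gives $P(D_r\le t)\le\alpha t^2e^{2xL}$, which tends to zero for $x<1/2$.

(b) Declaring stream $k$ by time $t$ requires the event $A_k=\{\max_{s\le t}M_s^k\ge1/\alpha\}$. By (V), $P_{S\setminus\{k\},1}(A_k)\le\alpha t$. For $x<x'<1$, a change of measure gives
$$P_{S,1}(A_k)\le\alpha te^{x'L}+P_{S,1}(\log\ell_k>x'L)\to0,$$
uniformly in $k$. By Markov's inequality, the probability that at least $K/2$ of the events $A_k$ occur tends to zero. ∎

## 8. Scope

Theorem 2 concerns time-homogeneous rules that see only the scaled detectors and must be valid under (V) alone. Additional model assumptions can permit further gains, as Theorem 4 shows. I do not claim that the remainder in Theorem 3 is sharp. On the boundary $\kappa_r=1+\kappa_0$, $z<0$, Theorem 4 gives only upper and lower bounds.
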